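# The exact size of the bias in many-way prime races over $\mathbb F_q[T]$ and $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the linear independence hypothesis used for Shanks–Rényi races over $\mathbb F_q[T]$ is false for every modulus of degree at least 3. Under a weaker hypothesis, which allows the relations responsible, we determine the extreme biases of $r$-way races uniformly for $r\le \phi(m)^{1/2}/\log|m|$. The exponent $1/2$ is optimal. Under GRH and LI, the same proof gives the exact number of contestants at which races of rational primes become biased.

## 1. Introduction

Let $A$ be either $\mathbb Z$ or $\mathbb F_q[T]$, where $q$ is a fixed power of an odd prime $p$. Moduli, divisors and primes $P$ are positive or monic, and $|n|=\#(A/n)$. For a modulus $m$ put
$$G=(A/m)^\times,\qquad \phi=|G|,\qquad \ell=\log|m|.$$
Let $\mathbf a=(a_1,\dots,a_r)$ be a tuple of distinct elements of $G$. Let $\delta(\mathbf a)$ be the density of those $X$ for which the prime counts up to $X$ in the classes $a_1,\dots,a_r$ are strictly decreasing. For polynomials we count primes of degree at most $X$ and use natural density. For integers we use logarithmic density. Set
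$$\Delta_r=\max_{\mathbf a}\Big|\delta(\mathbf a)-\frac1{r!}\Big|,\qquad \Gamma_r^+=\max_{\mathbf a}\log\big(r!\,\delta(\mathbf a)\big),\qquad \Gamma_r^-=-\min_{\mathbf a}\log\big(r!\,\delta(\mathbf a)\big).$$
Implied constants depend at most on $q$ unless indicated.

For a character $\chi$ modulo $m$, let $\chi^*$ be the primitive character inducing it and $\mathfrak f_\chi$ its conductor. Put $e_\chi=1$ if $\chi$ is trivial on $A^\times$, and $e_\chi=0$ otherwise. For polynomials and $\chi\neq\chi_0$, Weil's theorem gives
$$\mathcal L(u,\chi^*)=(1-u)^{e_\chi}\prod_{j=1}^{d_\chi}(1-\gamma_{\chi,j}u),\qquad |\gamma_{\chi,j}|=\sqrt q,\qquad d_\chi=\deg\mathfrak f_\chi-1-e_\chi .$$
The hypothesis **LI** says that $\pi$ and those arguments of the $\gamma_{\chi,j}$ that lie in $[0,\pi]$, with multiplicity, are linearly independent over $\mathbb Q$. Over $\mathbb Z$, LI is the linear independence of the non-negative ordinates of the zeros.

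### Previous results

Assuming LI over $\mathbb F_q[T]$, Cha [3] proved that $\Delta_r\to0$. The main theorem of Sedrati [13] sharpens this, still under LI, to
$$\Delta_2=|m|^{-1/2+o(1)},\qquad \Delta_r\asymp_r 1/\ell\quad\text{for fixed } r\ge3.\tag{1}$$
Both papers give individual moduli for which LI fails. Further examples, with Galois conjugate zeros differing by roots of unity, appear in [2].

Over $\mathbb Z$, under GRH and LI, (1) is due to Fiorilli–Martin [4] and Lamzouri [9]. The best results for growing $r$ that I know of are also over $\mathbb Z$:

- Harper and Lamzouri [7] proved $r!\,\delta(\mathbf a)=1+O(r(\log r)^4/\ell)$ for $r\le \ell/(\log\ell)^4$.
- Ford, Harper and Lamzouri [5] proved $\Gamma_r^\pm\gg\min(r,\phi^{1/50})/\ell$ for large $r$.

These leave a gap of $(\log\ell)^4$ in the location of the transition to biased races.

### New results

**Theorem 1.** *LI is false for every $m\in\mathbb F_q[T]$ of degree at least 3.*

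So the hypothesis of (1) is never satisfied for large polynomial moduli. The obstruction comes from the products $\prod_j\gamma_{\chi,j}$, that is, from root numbers. We therefore allow all relations among these products, and also a set of characters about which nothing is assumed. Let $\mathcal X$ contain one member of each set $\{\chi,\bar\chi\}$ with $\chi\ne\chi_0$.

**Hypothesis LI\*.** There is a conjugation-stable set $\mathcal E$ of at most $\phi^{1/3}$ characters, containing the real ones, with the following property. If $n_{\chi,j}\in\mathbb Z$ and
$$\prod_{\chi\in\mathcal X}\prod_j(\gamma_{\chi,j}/\sqrt q)^{n_{\chi,j}}$$
is a root of unity, then $n_{\chi,1}=\dots=n_{\chi,d_\chi}$ for every $\chi\in\mathcal X\setminus\mathcal E$.

This is a weakening of LI, which takes $\mathcal E$ to be the $|m|^{o(1)}$ real characters and requires these exponents to vanish. Define
$$\mathcal D=\mathcal D_m(r)=\max_{d\mid m}\ \min\Big(1,\frac r{|d|}\Big)\log|d| .$$
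For $r\ge3$ we have $0\le\mathcal D\le\log r$.

**Theorem 2.** *Let $|m|$ be large. Assume LI\* if $A=\mathbb F_q[T]$, and GRH and LI if $A=\mathbb Z$. Then the densities below exist, and the following hold.*

**(a)** *Uniformly for $3\le r\le\phi^{1/2}/\ell$,*
$$\Gamma_r^+\asymp\frac{r\log\log r}{\ell},\qquad \Gamma_r^-\asymp\frac{r\,(\log\log r+\mathcal D_m(r))}{\ell}.$$

**(b)** *If $m$ is prime and $3\le r\le\exp(\ell/(\log \ell)^3)$, then for both signs*
$$\Gamma_r^\pm=\frac r\ell\big(\log\log r+\log\log\log r+O(1)\big).$$

**(c)** *If $m\in\mathbb F_q[T]$ is prime and $\phi^{1/2}\ell^2\le r\le\phi^{0.54}$, then $\Gamma_r^-\ge r$. Thus the range in (a) is optimal up to a power of $\ell$.*

**(d)** *If $A=\mathbb F_q[T]$ and $|\mathcal E|=|m|^{o(1)}$, then $\Delta_2=|m|^{-1/2+o(1)}$.*

Part (d) and the fixed-$r$ case of (a) give (1) under the weaker hypothesis. Part (a) also locates the transition exactly.

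**Corollary 3.** *Under the hypotheses and in the range of (a), $\delta(\mathbf a)\sim1/r!$ holds uniformly in $\mathbf a$ if and only if $r(\log\log r+\mathcal D_m(r))=o(\ell)$. In particular:*

- *For prime moduli the condition is $r=o(\ell/\log\log\ell)$.*
- *For all moduli, $r=o(\ell/\log\ell)$ suffices. This is also necessary if $m$ has a divisor of norm in $[\ell^{1/3},\ell^{1/2}]$.*

**The status of LI\*.** Theorem 1 is unconditional, but Theorem 2 is not, and I do not verify LI\* for an infinite family. It can fail for moduli with symmetries, such as $m(T)=m(-T)$.

It does follow from a large Galois group, by Girstmair's method as used in [8, 10]. Suppose that each $\chi\in\mathcal X\setminus\mathcal E$ has $d_\chi\ge4$ distinct zeros. Suppose also that $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm ab})$ induces every even permutation of them while fixing the zeros of the other members of $\mathcal X$. The standard representation of the alternating group is irreducible, so a forbidden relation would make some $\gamma_{\chi,1}/\gamma_{\chi,2}$ a root of unity. This ratio would be Galois invariant, giving $\gamma_{\chi,2}=\gamma_{\chi,3}$, a contradiction.

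**Method.** We prove a local limit theorem in dimension up to $\phi^{1/2}/\ell$. It reduces $\log(r!\delta)$ to a quadratic form in Gaussian order statistics. We bound that form by entropy and moment arguments, and then construct tuples attaining the bounds.

**Notation.** The letter $c$ denotes a positive constant that may change. $\mathbb E_\chi$ is the average over all characters modulo $m$. For matrices, $\|\cdot\|$ and $O(\cdot)$ refer to the operator norm, and $\le$ compares quadratic forms. We use the Chebyshev and Mertens estimates, the divisor bound, and $\phi=|m|^{1+o(1)}$ freely.

## 2. Proof of Theorem 1

Put $\omega_\chi=\prod_j(\gamma_{\chi,j}^2/q)\in\mathbb Q(\chi)$. Then $\sigma(\omega_\chi)=\omega_{\sigma\chi}$ for every automorphism $\sigma$, so all conjugates of $\omega_\chi$ have modulus 1. Also $\omega_\chi$ is a unit away from $p$, because each $\gamma$ is an algebraic integer with $\gamma\bar\gamma=q$. By Kronecker's theorem, a monomial in the $\omega_\chi$ with valuation zero at all primes above $p$ is a root of unity.

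The zeros of $\bar\chi$ are the conjugates of those of $\chi$, and a primitive $\chi$ has $d_\chi\ge1$. So LI implies:

$(*)$ No non-trivial monomial in the $\omega_\chi$, with $\chi\in\mathcal X$ primitive and non-real, is a root of unity.

Suppose some primitive $\chi$ has $\chi^{p-1}\ne\chi_0$. Then $p$ does not split completely in $\mathbb Q(\chi)$, so some automorphism $\sigma\neq1$ of this abelian field fixes every prime above $p$. Hence $\omega_{\sigma\chi}/\omega_\chi$ is a root of unity, with $\sigma\chi\ne\chi$. This contradicts $(*)$. (If $\sigma\chi=\bar\chi$, the ratio is $\omega_\chi^{-2}$.)

Primitive characters modulo $P^i$ with $i\ge2$ have order divisible by $p$, and modulo $P$ there is one of order $|P|-1$. So such a $\chi$ exists unless $q=p$ and $m$ is a product of distinct linear factors.

In that case, if $p\ge5$, there are at least $((p-2)^3-1)/2>p-1$ characters in $(*)$. Their $\omega_\chi$ lie in $\mathbb Q(\zeta_{p-1})$, which has at most $p-1$ primes above $p$. So $(*)$ fails again.

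If $p=3$, then $m=T^3-T$. Its primitive character is real and odd, with $d_\chi=2$. Every linear prime divides $m$, so $\gamma_{\chi,1}+\gamma_{\chi,2}=0$. The two zeros are therefore real or purely imaginary, and LI fails. ∎

## 3. The random model and its covariances

From now on we assume the hypotheses of Theorem 2. Write $C_m(a)=\sum_{\chi\neq\chi_0\text{ real}}\chi(a)$.

### The model

*Polynomials.* Add to $\mathcal E$ the $O(1)$ characters with $d_\chi<4$. Cha's unconditional explicit formula [3, Theorem 2.5] says that the centred and rescaled prime count in the class $a$ equals
$$-C_m(a)\beta(X)-\sum_{\chi\ne\chi_0}\bar\chi(a)\sum_j\frac{\gamma_{\chi,j}}{\gamma_{\chi,j}-1}\Big(\frac{\gamma_{\chi,j}}{\sqrt q}\Big)^X+o(1).\tag{2}$$
Here $\beta(X)=q/(q-1)$ for even $X$, and $\beta(X)=\sqrt q/(q-1)$ for odd $X$.

The powers of $\big(-1,(\gamma_{\chi,j}/\sqrt q)_{\chi\in\mathcal X,j}\big)$ equidistribute in their closure $\mathbb T$. By LI\* and duality, $\mathbb T$ contains
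$$\mathbb T_0=\prod_{\chi\in\mathcal X\setminus\mathcal E}\{(z_j)\in(S^1)^{d_\chi}:z_1\cdots z_{d_\chi}=1\}.$$
Condition on a coset of $\mathbb T_0$ and put $b_{\chi,j}=|\gamma_{\chi,j}/(\gamma_{\chi,j}-1)|$. A pair $\chi,\bar\chi\notin\mathcal E$ then contributes $2\Re(\bar\chi(a)S_\chi)$ to (2), where
$$S_\chi=\sum_j b_{\chi,j}U_{\chi,j}.$$
The $S_\chi$ are independent. For each $\chi$, the $U_{\chi,j}\in S^1$ are uniform subject to having a prescribed product.

*Integers.* Put $\mathcal E=\{\chi_0\}$. By Rubinstein and Sarnak [12] (see [7, §2]), the limiting distribution is that of $-C_m(a)+\sum_{\chi\in\mathcal X}2\Re(\bar\chi(a)S_\chi)$. Now all $U_{\chi,j}$ are independent and uniform, and $b_{\chi,j}=(1/4+\gamma_j^2)^{-1/2}$, where $\gamma_j$ runs over the ordinates of the zeros of $L(s,\chi)$. For real $\chi$, only the positive ordinates enter $S_\chi$.

In both cases $b_{\chi,j}\le3$. Let $v_\chi=\sum_j b_{\chi,j}^2$, summed over all zeros, if $\chi\notin\mathcal E$. Let $v_\chi=0$ if $\chi\in\mathcal E$. Put $N=\sum_\chi v_\chi$. We show below that $N\asymp\phi\ell$. After division by $\sqrt N$, the limiting distribution is that of $\mu(a)+Y(a)$, where
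$$Y(a)=N^{-1/2}\sum_{\chi\in\mathcal X\setminus\mathcal E}2\Re(\bar\chi(a)S_\chi),\qquad |\mu(a)|\le|\mathcal E|\,|m|^{-1/2+o(1)}\le\phi^{-1/7}.\tag{3}$$
The shift $\mu$ is constant under the conditioning. All statements about $Y$ are conditional on the coset and uniform in it. The $U_{\chi,j}$ are pairwise independent, so
$$\mathbb E\,Y(a)Y(b)=\rho(a/b),\qquad\text{where }\rho(g)=N^{-1}\sum_\chi v_\chi\chi(g).$$

### The covariance kernel

Let $z=\ell^{10}$, and let $\Lambda$ be the von Mangoldt function, with $\Lambda(P^i)=\log|P|$. There are constants $\kappa,c_1>0$ and $c_0\in\mathbb R$ such that, for $\chi\notin\mathcal E$,
$$v_\chi=\kappa\Big(\log|\mathfrak f_\chi|+c_0-c_1e_\chi-2\Re\sum_{|n|\le z}\frac{\Lambda(n)\chi^*(n)}{|n|}\Big)+O(\ell^{-3}).\tag{4}$$
For integers this follows from the identity [4, Lemma 3.5]
$$v_\chi=\log(\mathfrak f_\chi/\pi)-\gamma_{\rm Euler}-2e_\chi\log2+2\Re\tfrac{L'}L(1,\chi^*)$$
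and the GRH bound $\psi(x,\chi^*)\ll x^{1/2}\log^2(mx)$. For polynomials, as in [13, §4], use
$$b_{\chi,j}^2=\frac q{q-1}\Big(1+2\Re\sum_{k\ge1}\frac{\gamma_{\chi,j}^k}{q^k}\Big),\qquad \sum_j\gamma_{\chi,j}^k=-e_\chi-\sum_{\deg n=k}\frac{\Lambda(n)\chi^*(n)}{\log q}.$$
The terms with $q^k>z$ contribute $O(\ell z^{-1/2})$.

For $d\mid m$, let $H_d$ be the kernel of $G\to(A/(m/d))^\times$, so that $\phi(d)\le|H_d|\le|d|$. Let $I_d(\chi)$ be the indicator that $\chi$ is trivial on $H_d$. For all $\chi$ define $w=w_1+w_2+w_3+w_4$ by
$$w_1=\log|m/\mathfrak f_\chi|=\sum_{P^i\mid m}I_{P^i}\log|P|,\qquad w_2=2\Re\sum_{|n|\le z}\frac{\Lambda(n)\chi(n)}{|n|},$$
$$w_3=2\Re\sum_{|n|\le z,\ (n,m)\ne1}\frac{\Lambda(n)\chi^*(n)}{|n|},\qquad w_4=c_1e_\chi .$$
Then (4) reads $v_\chi=\kappa(\ell+c_0-w(\chi))+O(\ell^{-3})$. By orthogonality, the transforms $W_k(g)=\mathbb E_\chi w_k(\chi)\chi(g)$ are
$$\begin{aligned}
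W_1(g)&=\sum_{P^i\mid m}\frac{\log|P|}{|H_{P^i}|}1_{H_{P^i}}(g),&
W_2(g)&=\sum_\pm\sum_{\substack{|n|\le z\\ n\equiv g^{\pm1}\ (m)}}\frac{\Lambda(n)}{|n|},\\
W_3(g)&=\sum_\pm\sum_{P^v\|m}\sum_{\substack{i\ge1,\ |P^i|\le z\\P^i\equiv g^{\pm1}\ (m/P^v)}}\frac{\log|P|}{|P|^i|H_{P^v}|},&
W_4(g)&=\frac{c_1}{|A^\times|}1_{A^\times}(g).
\end{aligned}\tag{5}$$
All four are non-negative. Let $W$ be their sum.

We have $w_2,w_3,w_4\ll\log\ell$. The contributions of different primes to $w_1$ are independent under $\mathbb E_\chi$, and $\sum_{P\mid m}(\log|P|)^k/|P|\ll(\log\ell)^k$ for $k=1,2$. Hence $\mathbb E_\chi w^2\ll(\log \ell)^2$. With Parseval's identity this gives
$$N=\kappa\phi\ell',\qquad \ell'=\ell+O(\log\ell),\qquad \sum_{g\ne1}\rho(g)^2\ll\frac{(\log\ell)^2}{\ell^2}.\tag{6}$$

### The covariance matrix

For a tuple $\mathbf a$, put $C=(\rho(a_j/a_k))_{j,k}$ and $B=C-I$. Let $\mathbf W$ have zero diagonal and off-diagonal entries $W(a_j/a_k)$. Define $\mathbf W_1,\dots,\mathbf W_4$ likewise.

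For a unit vector $x\in\mathbb R^r$, put $\nu(\chi)=|\sum_jx_j\chi(a_j)|^2$. Then
$$0\le\nu\le r,\qquad \mathbb E_\chi\nu=1,\qquad x^{\mathsf T}Cx=\frac{\mathbb E_\chi\nu v_\chi}{\kappa\ell'},\qquad x^{\mathsf T}\mathbf W_kx=\mathbb E_\chi(\nu-1)w_k .$$

Call $\chi$ *large* if it is non-real, lies outside $\mathcal E$, and has $|\mathfrak f_\chi|\ge|m|^{0.45}$. At most $|m|^{0.45+o(1)}$ characters are not large. So for $r\le\phi^{0.54}$ we obtain from (4)
$$\mathbb E_\chi\nu1_{\rm large}=1-o(1),\qquad 0.44I\le C\le1.01I,\qquad B=-\mathbf W/\ell'+O(\ell^{-4}).\tag{7}$$

## 4. Bounds for the matrix $\mathbf W$

**Lemma 4.** *Let $3\le r\le\phi$.*

1. *$\|\mathbf W\|\ll\log\log r+\mathcal D$.*
2. *$\mathbf W\ge-\mathrm{diag}(u_j)$, where $0\le u_j\ll\log\ell$ and $\sum_ju_j^2\ll r(\log\log r)^2$.*
3. *If $m$ is prime and $\log r\le\ell/(20\log\ell)$, then $\|\mathbf W\|\le2(\log\log r+\log\log\log r)+O(1)$.*

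*Proof.* **Step 1: an entropy bound.** Let $x$ be a unit vector, and let $\mathbf g$ equal $a_j$ with probability $x_j^2$. For each $P\mid m$ choose a subgroup $H(P)\subseteq H_{P^v}$, where $P^v\|m$. The coset $\mathbf gH(P)$ determines all Chinese remainder coordinates of $\mathbf g$ other than the one at $P$. The chain rule for Shannon entropy therefore gives a form of Han's inequality:
$$\sum_{P\mid m}\mathrm{Ent}(\mathbf g\mid\mathbf gH(P))\le\mathrm{Ent}(\mathbf g)\le\log r.\tag{8}$$

We claim that
$$\Sigma:=\sum_{P^i\mid m,\ |P^i|\le r}\log|P|\ \mathbb E_\chi\nu I_{P^i}\ll\log r.\tag{9}$$
A probability vector $p_1\ge\dots\ge p_h$ has $p_k\le1/k$. By Cauchy–Schwarz,
$$\Big(\sum_k\sqrt{p_k}\Big)^2\le2+2\Big(\sum_{k\ge2}p_k\log k\Big)\sum_{2\le k\le h}\frac1{\log k}\ll1+\frac{h\,\mathrm{Ent}(p_1,\dots,p_h)}{\log 2h}.$$
Take $h=|H_P|\ge|P|/2$. The quantity $h\,\mathbb E_\chi\nu I_P$ is the sum over cosets of $H_P$ of $(\sum_{a_j\in\text{coset}}x_j)^2$. Applying the last inequality in each coset gives
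$$\log|P|\ \mathbb E_\chi\nu I_P\ll\frac{\log|P|}{|P|}+\mathrm{Ent}(\mathbf g\mid\mathbf gH_P).$$
By (8) and Mertens' estimate, the terms of (9) with $i=1$ total $O(\log r)$.

For the other terms, let $f=\sum_{P^i\mid m,\,i\ge2}I_{P^i}\log|P|$. Independence gives $\mathbb E_\chi e^{f/2}\le\prod_P(1+O(|P|^{-3/2}))\ll1$. By Jensen's inequality,
$$\mathbb E_\chi\nu f\le2\log\mathbb E_\chi\nu e^{f/2}\le 2\log r+O(1).$$
This proves (9).

**Step 2: $\|\mathbf W_1\|\ll\mathcal D$.** The entries are non-negative, so it suffices to bound the quadratic form above.

An element $g\ne1$ lies in $H_{P^i}$ for at most one prime $P$. Thus the terms with $|P^i|>r$ contribute $O(\mathcal D/r)$ to each entry, and $O(\mathcal D)$ to the form.

The remaining terms contribute at most $\Sigma$. Let $m_0$ be the least common multiple of the prime powers in (9). If $|m_0|\le r$, then $\Sigma\le\log|m_0|\le\mathcal D$. Otherwise $m_0$ has a divisor of norm in $[\sqrt r,r]$. Then $\mathcal D\ge\frac12\log r$, and (9) applies.

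**Step 3: the other three matrices.** Clearly $\|\mathbf W_4\|\ll1$. Next, $|w_3|\ll\sum_{P\mid m}I_P\log|P|/|P|$. Splitting at $|P|=\log r$ and at $|P|=r$ gives
$$\mathbb E_\chi\nu|w_3|\ll\log\log r+\frac{\Sigma}{\log r}+r\sum_{|P|>r}\frac{\log|P|}{|P|^2}\ll\log\log r .$$
This includes the case $\nu=1$, which arises when $x$ is a basis vector. So $\|\mathbf W_3\|\ll\log\log r$.

For $\mathbf W_2$ we use high moments, as in [6]. Note that $\mathbb E_\chi w_2=0$. If $\log r>\ell/(20\log\ell)$, then $\|\mathbf W_2\|\ll\log\ell\ll\log\log r$. Otherwise let
$$k=\lceil\log r\rceil,\qquad y=2+\log r\log\log r,\qquad F(\chi)=\sum_{y<|P|\le z}\frac{\chi(P)\log|P|}{|P|}.$$
Since $z^k<|m|$, orthogonality gives $\mathbb E_\chi|F|^{2k}\le k!\big(\sum_{|P|>y}(\log|P|)^2/|P|^2\big)^k$. Hence
$$\mathbb E_\chi\nu|F|\le(r\,\mathbb E_\chi|F|^{2k})^{1/2k}\ll\Big(\frac{k\log y}{y}\Big)^{1/2}\ll1.$$
Bounding small primes and higher prime powers trivially gives $\|\mathbf W_2\|\le2\log y+O(1)$.

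This proves part 1. It also proves part 3, where $\mathcal D\le1$ and $w_3=0$.

**Step 4: part 2.** Let $\mathcal P_j$ be the set of $P\mid m$ such that $a_jH_{P^v}$ contains some $a_k\neq a_j$, where $P^v\|m$. The matrix $(1_{H_{P^i}}(a_j/a_k))$ is a direct sum of all-ones blocks. So its off-diagonal part is at least $-\mathrm{diag}(1_{P\in\mathcal P_j})$. Therefore $\mathbf W_1\ge-\mathrm{diag}(u'_j)$, with
$$0\le u_j'\ll\sum_{P\in\mathcal P_j}\frac{\log|P|}{|P|}\ll\log(3+|\mathcal P_j|)\ll\log\ell .$$
Inequality (8) for uniform $\mathbf g$ gives $\sum_j|\mathcal P_j|\le r\log r/\log2$. Concavity of $\log^2(3+t)$ then gives $\sum_j(u'_j)^2\ll r(\log\log r)^2$. By Step 3 we may take $u_j=u'_j+O(\log\log r)$. ∎

## 5. A local limit theorem

Write $Y=(Y(a_j))_{j\le r}$. For $t\in\mathbb R^r$, put $t_\chi=N^{-1/2}\sum_jt_j\bar\chi(a_j)$, and let $\varepsilon=r/N$. For $r\le\phi^{0.54}$, (7) gives
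$$|t_\chi|^2\le\varepsilon|t|^2,\qquad \ell\sum_\chi|t_\chi|^2\asymp\ell\sum_{\chi\ \rm large}|t_\chi|^2\asymp|t|^2.\tag{10}$$

**Lemma 5.** *Let $2\le r\le\phi^{0.54}$, and let $s,t\in\mathbb R^r$ with all $|s_\chi|\le1$. Then*
$$|\mathbb Ee^{(s+it)\cdot Y}|\le\Psi(t)\,\mathbb Ee^{s\cdot Y},\qquad\text{where }\Psi(t)=\prod_{\chi\ \rm large}(1+|t_\chi|^2)^{-c\ell}.$$
*Moreover $\int_{\mathbb R^r}\Psi^{1/2}\le e^{O(r)}$.*

*Proof.* Let $g,h$ range over compact sets of real trigonometric polynomials of degree at most 3, with $g$ never constant. Then, uniformly for $\lambda\ge0$,
$$\Big|\int_0^{2\pi}e^{h+i\lambda g}\Big|\le(1+\lambda^2)^{-c}\int_0^{2\pi}e^h.\tag{11}$$
For small $\lambda$ this holds because the variance of $g$ under the weight $e^h$ is bounded below. For intermediate $\lambda$ it follows from compactness. For large $\lambda$, van der Corput's lemma gives $O(\lambda^{-1/6})$, since $g',\dots,g^{(6)}$ have no common zero.

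Each large $\chi$ has $\gg\ell$ indices with $b_{\chi,j}\gg1$. For integers this follows from the Riemann–von Mangoldt formula at a fixed large height. Group these indices into $\gg\ell$ disjoint triples. Multiply the $U$'s in each triple by $(e^{i\theta},e^{2i\theta},e^{-3i\theta})$, with an independent uniform $\theta$ for each triple. This preserves their joint law, including the prescribed product. Applying (11) to each $\theta$, with $\lambda=|t_\chi|$, proves the first claim.

For the second claim, let $u$ run over the non-zero real and imaginary parts of the vectors $\phi^{-1/2}(\chi(a_j))_j$ with $\chi$ large. Then
$$\Psi(t)^{1/2}\le\prod_u\big(1+c\,(u\cdot t)^2/\ell\big)^{-c\ell},\qquad \tfrac12I\le\sum_u uu^{\mathsf T}\le I.$$
After a linear substitution with Jacobian $e^{O(r)}$, we may assume $\sum uu^{\mathsf T}=I$. Then $|u|\le1$ and $\sum|u|^2=r$. Ball's form of the Brascamp–Lieb inequality [1] states that, for non-negative $f_u$,
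$$\int_{\mathbb R^r}\prod_uf_u\Big(\frac{u\cdot t}{|u|}\Big)^{|u|^2}dt\le\prod_u\Big(\int_{\mathbb R} f_u\Big)^{|u|^2}.$$
Take $f_u(x)=(1+c|u|^2x^2/\ell)^{-c\ell/|u|^2}$. By Bernoulli's inequality $f_u(x)\le(1+c^2x^2)^{-1}$, and the claim follows. ∎

In particular, $Y$ has a continuous density $f_Y\le e^{O(r)}$. Ties therefore have probability zero. So $\delta(\mathbf a)$ exists, and it is the probability that $\mu+Y$ lies in the chamber $\{x_1>\dots>x_r\}$.

Until the end of Section 7, assume $2\le r\le\phi^{1/2}/\ell$. Put
$$R^2=r\ell^{3/2},\qquad\eta=\varepsilon R^2\ll\ell^{-3/2}.$$

**Proposition 6.** *We have $\mathbb P(|Y|>R/30)\ll e^{-cR^2}$. For $|x|\le R/10$,*
$$f_Y(x)=(2\pi)^{-r/2}(\det C)^{-1/2}\exp\Big(-\tfrac12x^{\mathsf T}C^{-1}x+O\big(\eta(1+|x|^2)\big)\Big).$$

*Proof.* **Cumulants.** Let $\alpha,\beta\in\mathbb C$, with $\tau=\max(|\alpha|,|\beta|)$ small. Let $c_{j,k}$ be the $k$-th Fourier coefficient of $U\mapsto\exp(b_{\chi,j}(\alpha U+\beta\bar U))$. The power series gives
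$$c_{j,0}=\exp\big(b_{\chi,j}^2\alpha\beta+O(b_{\chi,j}^4\tau^4)\big),\qquad|c_{j,k}/c_{j,0}|\le(4\tau)^{|k|}.$$
For integers, $\mathbb Ee^{\alpha S_\chi+\beta\bar S_\chi}=\prod_jc_{j,0}$. For polynomials, with prescribed product $\omega$, the expectation is
$$\sum_{k\in\mathbb Z}\omega^k\prod_jc_{j,k}=(1+O(\tau^4))\prod_jc_{j,0},$$
because $d_\chi\ge4$. In both cases
$$\log\mathbb Ee^{\alpha S_\chi+\beta\bar S_\chi}=\alpha\beta\,\mathbb E|S_\chi|^2+O(\ell\tau^4).$$
The error is holomorphic, so its second derivatives are $O(\ell\tau^2)$ by Cauchy's estimates.

Let $K(s)=\log\mathbb Ee^{s\cdot Y}$. For real $s,t$ with $|s|,|t|\le R$, we have $|s_\chi|^2,|t_\chi|^2\le\eta$. Summing over $\chi$ and using (10) gives
$$K(s)=\tfrac12s^{\mathsf T}Cs+O(\eta|s|^2),\tag{12}$$
$$K(s+it)-K(s)-it\cdot\nabla K(s)=-\tfrac12t^{\mathsf T}Ct+O\big(F_2(t)+F_4(t)\big),\tag{13}$$
where
$$F_2(t)=\ell\sum_\chi|s_\chi|^2|t_\chi|^2,\qquad F_4(t)=\ell\sum_\chi|t_\chi|^4 .$$
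The tail bound follows from (12), Chernoff's inequality, and a $\frac12$-net of the unit sphere with at most $5^r$ points.

**The saddle point.** Let $|x|\le R/10$, and minimise $K(s)-s\cdot x$ over $|s|\le R$. Since $K(s)\ge|s|^2/5$, the minimiser satisfies $|s|\le5|x|$. It is therefore interior, and $\nabla K(s)=x$. By (12), the minimum is $-\frac12x^{\mathsf T}C^{-1}x+O(\eta|x|^2)$. Fourier inversion for the exponentially tilted law gives
$$f_Y(x)=\frac{e^{K(s)-s\cdot x}}{(2\pi)^r}\int_{\mathbb R^r}e^{-K(s)-it\cdot x}\,\mathbb Ee^{(s+it)\cdot Y}\,dt .$$
We must show that the integral is $(2\pi)^{r/2}(\det C)^{-1/2}(1+O(\eta))$.

The function $\Psi$ decreases along rays, and by (10) it is at most $e^{-cR^2}$ on $|t|=R$. By Lemma 5, the region $|t|>R$ contributes at most $e^{O(r)-cR^2/2}\ll\eta$. The same holds for the Gaussian integral.

Let $Z\sim\mathcal N(0,C^{-1})$. By (13) and the inequality $2e^{a+b}\le e^{2a}+e^{2b}$, it remains to prove, for each fixed $\lambda>0$, that
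$$\mathbb E\,1_{|Z|\le R}\big(e^{\lambda F_k(Z)}-1\big)\ll_\lambda\eta\qquad(k=2,4).\tag{14}$$

The form $F_2$ is positive semidefinite with trace $O(\varepsilon|s|^2)=O(\eta)$. Diagonalising it proves (14) for $k=2$.

For $k=4$, the seminorm $h=F_4^{1/4}$ satisfies $h(t)\ll\varepsilon^{1/4}|t|$. Also $\mathbb EF_4(Z)\ll\ell\phi\varepsilon^2\ll\eta$. Put $V=\varepsilon^{-1/4}(h(Z)-\mathbb Eh(Z))_+$. Gaussian concentration gives $\mathbb P(V>u)\le e^{-cu^2}$. On $|Z|\le R$ we have $V\ll R$, so
$$F_4(Z)\ll\eta+\varepsilon V^4\ll\eta(1+V^2).$$
This proves (14) for $k=4$. ∎

## 6. Reduction to a quadratic form, and the upper bounds

Let $\xi=(\xi_1\ge\dots\ge\xi_r)$ be the decreasing rearrangement of a standard Gaussian vector. For a symmetric matrix $D$, put $Q(D)=\mathbb E\,\xi^{\mathsf T}D\xi$.

**Proposition 7.** *For every symmetric $D\ge B$ with $\|D\|\le0.6$, and in particular for $D=B$,*
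$$\tfrac12Q(B)-O\big(r\|B\|^2+r\ell^{-3/2}\big)\le\log\big(r!\,\delta(\mathbf a)\big)\le\tfrac12Q(D)+O\big(r\|D\|^2+r\ell^{-3/2}\big).$$

*Proof.* Integrate $f_Y(x-\mu)$ over the chamber and average over the conditioning. By (3), $|\mu||x|+|\mu|^2\ll\phi^{-1/7}(r+|x|^2)$. Also $\log r!=o(R^2)$. So Proposition 6 gives
$$r!\,\delta=(\det C)^{-1/2}\,\mathbb E\Big[1_{|\xi|\le R/20}\exp\Big(\tfrac12\xi^{\mathsf T}(I-C^{-1})\xi+O\big(\ell^{-3/2}(r+|\xi|^2)\big)\Big)\Big]+O(e^{-cR^2}),$$
where the last term is non-negative. Since $\mathrm{tr}\,B=0$, (6) and (7) give $|\log\det C|\ll\mathrm{tr}\,B^2\ll r\ell^{-3/2}$. Moreover
$$I-C^{-1}=B-B^2C^{-1}.$$

The lower bound now follows from Jensen's inequality on the event $|\xi|\le R/20$, whose complement has probability $O(e^{-cR^2})$.

For the upper bound, use $I-C^{-1}\le D$ and absorb the $|\xi|^2$ error into $D'=D+O(\ell^{-3/2})I$. The Maurey–Pisier inequality [11, Theorem 2.2] says that a locally Lipschitz function $f$ of a standard Gaussian vector satisfies
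$$\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{\pi^2|\nabla f|^2/8}.$$
For $f=\frac12\xi^{\mathsf T}D'\xi$ we have $|\nabla f|\le\|D'\||\xi|$. The right side is thus at most $(1-\pi^2\|D'\|^2/4)^{-r/2}=e^{O(r\|D'\|^2)}$, because $0.6<2/\pi$. The additive error $O(e^{-cR^2})$ is negligible beside a main term of size $e^{O(r)}$. ∎

**The upper bounds in (a) and (b).** We have $|Q(B)|\le r\|B\|$. Proposition 7, (7) and Lemma 4(1) therefore give $\Gamma_r^-\ll r(\log\log r+\mathcal D)/\ell$. Using Lemma 4(3) instead gives both upper bounds in (b).

For $\Gamma_r^+$ with general $m$, take $D_0=\mathrm{diag}(u_j+1)/\ell'$ from Lemma 4(2). Since $\mathbb E\sum\xi_j^4=3r$, Cauchy–Schwarz gives
$$B\le D_0,\qquad\|D_0\|\ll\frac{\log\ell}\ell,\qquad Q(D_0)\ll\frac{r\log\log r}\ell.\tag{15}$$
Hence $\Gamma_r^+\ll r\log\log r/\ell$.

## 7. Extremal races

We build tuples from *blocks*, meaning subsets of $G$ whose sizes total $r$. Translate the blocks by independent uniform elements of $G$. They overlap with probability at most $r^2/\phi\le\ell^{-2}$. By (6), the expected sum of $\rho(a/b)^2$ over distinct $a,b$ in different blocks is $O((\log\ell)^2\ell^{-4})$.

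So some choice of translates is disjoint and satisfies, however we order its elements,
$$B=-\mathbf W_{\rm bl}/\ell'+O(\ell^{-3/2}).\tag{16}$$
Here $\mathbf W_{\rm bl}$ keeps only the entries of $\mathbf W$ within blocks.

### 7.1 Bounded $r\ge3$

Use the block $\{1,-1\}$, placed in positions $j$ and $k$, together with singletons. Proposition 7 gives
$$\log(r!\delta)=-W(-1)\,\mathbb E\xi_j\xi_k/\ell'+O_r(\ell^{-3/2}),$$
and $W(-1)\ge W_4(-1)\gg1$. By [9, Lemma 6.3], $\mathbb E\xi_1\xi_r<0<\mathbb E\xi_{r-1}\xi_r$. So $\Gamma_r^\pm\gg_r1/\ell$, and we may assume from now on that $r$ is large.

### 7.2 Order statistics

Let $\bar\xi=\mathbb E\xi$. This vector is decreasing, with $\bar\xi_{r+1-j}=-\bar\xi_j$ and $\bar\xi_1\le\sqrt{2\log r}$. Convergence of the sample quartile gives $\bar\xi_j\ge1/2$ for $j\le r/4$.

For an independent copy $\xi'$, the binomial variance gives
$$\mathbb E\sum_j|\xi_j-\xi_j'|=\int_{\mathbb R}\mathbb E\big|\#\{j:\xi_j>u\}-\#\{j:\xi'_j>u\}\big|\,du\ll\sqrt r.$$
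Also $\mathbb E\sum_j|\xi_j-\xi'_j|^3\ll r$. Cauchy–Schwarz yields $\mathbb E|\xi-\bar\xi|^2\ll r^{3/4}$. Since $\|B\|\ll(\log r)/\ell$, we obtain from (16)
$$|\bar\xi|^2=r+O(r^{3/4}),\qquad Q(B)=-\bar\xi^{\mathsf T}\mathbf W_{\rm bl}\,\bar\xi/\ell'+O(r/\ell).\tag{17}$$

### 7.3 Blocks made from small primes

Let $y=\min(c\log r\log\log r,\ \ell/(\log\ell)^2)$, with $c$ small. For each prime with $3\le|P|\le y$, define $h_P\in G$ and an even integer $k_P$ as follows.

- If $P\nmid m$, let $h_P=P$ and $k_P=2\lceil y/|P|\rceil$.
- If $P\mid m$, choose $h_P\in H_P\setminus\{1\}$ and let $k_P=2$.

Put
$$S=\Big\{\prod_Ph_P^{i_P}:0\le i_P<k_P\Big\},\qquad s=\prod_Pk_P .$$
Then $\log s\le\sum_{|P|\le y}\log(4y/|P|)\ll y/\log y$. So $s\le\sqrt r$ and $s=|m|^{o(1)}$.

Consider $g=\prod h_P^{i_P}$, where $|i_P|<k_P$ and not all $i_P$ vanish. Write $\prod_{P\nmid m}P^{i_P}=n_1/n_2$ in lowest terms. Let $d$ be the product of the chosen primes that divide $m$. Then
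$$g\equiv n_1/n_2\pmod{m/d},\qquad\log|n_1n_2d|\ll y\log y=o(\ell).$$
If $g=1$, then $n_1=n_2$, and the Chinese remainder theorem forces all $i_P$ to vanish. So $g\ne1$, and $|S|=s$.

We now evaluate $W(g)$ from (5). The terms of $W_1$ with $|P^i|>|m|^{1/2}$, and those of $W_3$ with $|P^v|>|m|^{1/2}$, total $O(|m|^{-1/3})$. Any other term gives a congruence between elements of norm $|m|^{o(1)}$, to a modulus of norm at least $|m|^{1/2-o(1)}$. That congruence must be an equality, with the following consequences.

- In $W_1$, we get $n_1=n_2$, and then $g=h_P^{\pm1}$ with $P\mid m$.
- In $W_2$, we get $n_1/n_2=n^{\pm1}$. Then exactly one $i_P$ is non-zero, and $P\nmid m$.
- In $W_3$, equality is impossible, because $n_1n_2$ is coprime to $m$.
- In $W_4$, the unit must be 1, which is impossible because $g\ne1$.

Let $\mathbf A_P$ be the adjacency matrix joining points of $S$ that differ by 1 in the coordinate $i_P$ and agree in the others. The matrix of the block is therefore
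$$\mathbf W_S=\sum_{3\le|P|\le y}\frac{\log|P|}{|P|}\mathbf A_P+O(1).$$
Indeed, the absolute row sums of the error are $\ll\sum_P\log|P|/|P|^2+s|m|^{-1/3}\ll1$. In particular $\|\mathbf W_S\|\ll\log y$.

Define vectors on $S$ by $\sigma_+=1$ and $\sigma_-=(-1)^{\sum i_P}$. Then
$$\sigma_\pm^{\mathsf T}\mathbf W_S\,\sigma_\pm=\pm2s\,(J+O(1)),\qquad J=\sum_{3\le|P|\le y}\Big(1-\frac1{k_P}\Big)\frac{\log|P|}{|P|}.\tag{18}$$
We always have $J\ge\frac12\log y-O(1)$, and $\log y\gg\log\log r$. Under the hypotheses of (b),
$$J=\log y+O(1)=\log\log r+\log\log\log r+O(1).$$

Take $\lfloor r/s\rfloor$ copies of $S$ and fewer than $s$ singletons. Order them in one of two ways.

- For the sign $+$, give each copy $s$ consecutive positions.
- For the sign $-$, give the half of the $k$-th copy where $\sigma_-=1$ the $k$-th run of $s/2$ positions from the top. Give its other half the mirror-image run from the bottom.

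By monotonicity and antisymmetry, $\bar\xi$ is within Euclidean distance $O(\sqrt{s\log r})$ of a vector that is a multiple of $\sigma_\pm$ on each copy and vanishes on the singletons. That vector has squared norm $r+O(r^{4/5})$. Since $\|B\|\ll(\log\ell)/\ell$, Proposition 7 with (17) and (18) gives
$$\log(r!\,\delta)=\mp\frac r\ell\,(J+O(1)).$$
This completes (b). It also proves $\Gamma_r^\pm\gg r\log\log r/\ell$ throughout the range of (a).

### 7.4 Blocks made from a divisor

It remains to prove $\Gamma_r^-\gg r\mathcal D/\ell$ when $\mathcal D/\log\log r$ exceeds a large constant.

Let $d$ attain the maximum defining $\mathcal D$, so that $|d|$ is large. Put $h=|H_d|$ and $s=\min(h,\lfloor r/4\rfloor)$. By (5),
$$\sum_{g\in H_d\setminus\{1\}}W(g)\ge\sum_{P^i\mid d}\Big(1-\frac1{|H_{P^i}|}\Big)\log|P|\gg\log|d| .$$
Averaging over the $s$-element subsets of $H_d$, we find one, $S$, with
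$$\sum_{a\ne b\in S}W(a/b)\gg\frac{s^2}h\log|d|\gg s\,\mathcal D .$$

Place $\lfloor r/(4s)\rfloor$ copies of $S$ in the first positions, and fill the rest with singletons. The copies occupy between $r/8$ and $r/4$ positions, and $\bar\xi_j\ge1/2$ at all of them. Since $W\ge0$, (17) gives $Q(B)\le-cr\mathcal D/\ell$.

Apply Proposition 7 with $D=\theta B+(1-\theta)D_0\ge B$, where $0<\theta<1$ and $D_0$ is as in (15). We have $\|D\|\le0.6$, $\|B\|\ll\mathcal D/\ell$ and $\mathcal D\le\ell$. Therefore
$$\log(r!\,\delta)\le\frac r\ell\Big(-c\,\theta\mathcal D+O(\theta^2\mathcal D+\log\log r)\Big).$$
Fix $\theta$ small. Once $\mathcal D/\log\log r$ is large enough, the right side is at most $-c'r\mathcal D/\ell$ with $c'>0$. This completes (a), and Corollary 3 follows. ∎

## 8. Proofs of (c) and (d)

**Part (c).** Let $g$ generate $G$, and take $a_j=g^j$. By (2), the vector $x=\mu+Y$ has the form
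$$x_j=N^{-1/2}\sum_\chi z_\chi\bar\chi(g)^j,\qquad z_\chi\ll\ell .$$
In particular $|x_j|\le\phi$.

Let $t_j=\mathrm{sgn}(\frac{r+1}2-j)$ and $k=\lceil r/2\rceil$. Summing geometric series gives $\sum_\chi|\sum_jt_j\bar\chi(g)^j|\ll\phi\log\phi$. So whenever $x$ lies in the chamber,
$$\sum_j|x_j-x_k|=t\cdot x\le R_1,\qquad\text{where }R_1\ll\phi^{1/2}\ell^{3/2}\le r\ell^{-1/2}.$$

Consider the set of $x\in\mathbb R^r$ for which some index $k$ satisfies $|x_k|\le\phi$ and $\sum_j|x_j-x_k|\le R_1$. It is invariant under permutations, and its volume is at most $2r\phi(2R_1)^{r-1}/(r-1)!$. By Lemma 5, the density of $x$ is at most $e^{O(r)}$. Hence
$$r!\,\delta(\mathbf a)\le e^{O(r)}\ell^{-(r-1)/2}\le e^{-r}.\qquad∎$$

**Part (d).** Here $|\mu|\le|m|^{-1/2+o(1)}$ by (3). By Proposition 6 with $r=2$, the law of $Y$ is within $|m|^{-1+o(1)}$ of $\mathcal N(0,C)$ in total variation. Therefore
$$\delta(a,b)=\frac12+\frac{\mathbb E\mu(a)-\mathbb E\mu(b)}{\sqrt{4\pi(1-\rho(a/b))}}+O(|m|^{-1+o(1)}).$$
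The denominator is $\asymp1$ by (7). This gives the upper bound.

For the lower bound, averaging (2) over $X$ shows that
$$\mathbb E\mu(a)=-N^{-1/2}\sum_{\chi\in\mathcal E\setminus\{\chi_0\}}\bar\chi(a)\Big(\frac{q+\sqrt q}{2(q-1)}1_{\chi\text{ real}}+\frac{\sqrt q}{\sqrt q-1}\#\{j:\gamma_{\chi,j}=\sqrt q\}\Big).$$
A non-principal real character exists because $q$ is odd. So $\mathbb E\mu(1)\le-\frac12N^{-1/2}$. The average of $\mathbb E\mu(a)$ over $G$ is zero, so some $a$ has $\mathbb E\mu(a)\ge0$. For this $a$ we get $\delta(a,1)-\frac12\gg N^{-1/2}=|m|^{-1/2+o(1)}$. ∎
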